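\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\etaa}{\bm{\eta}}
\newcommand{\ph}{\varphi}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\res}{\mathbin{\llcorner}}
\def\a#1{\left\llbracket #1\right\rrbracket}

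\title{Sharp reparametrization of multiple valued graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the reparametrization theorem for Lipschitz $Q$-valued graphs in its optimal range and with optimal constants. If the sheets of $f$ have slope at most $\tan\alpha$ and $\cM$ is a $C^{1,1}$ graph of slope at most $\tan\theta$, then $f$ can be reparametrized on the normal bundle of $\cM$ whenever $\alpha+\theta<\frac\pi2$. No smallness is needed and, sheet by sheet, the estimates are exactly those of the single-valued case. They follow from a matching principle: the intersections of the graph with any two transversal Lipschitz surfaces can be paired so that each pair obeys the Lipschitz inequality.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical consequence of the contraction principle that a Lipschitz graph remains a Lipschitz graph after a moderate change of the base plane. If $f:\R^m\to\R^n$ has Lipschitz constant $\tan\alpha$ and the plane is tilted by an angle $\theta$, the right condition is $\alpha+\theta<\frac\pi2$, and the new function has Lipschitz constant at most $\tan(\alpha+\theta)$. Every estimate on the new function is obtained by applying the Lipschitz inequality to two points of the graph. In this paper we show that the same condition and the same estimates are valid for Almgren's $Q$-valued functions, also when the new base is curved.

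Such changes of coordinates are needed in the regularity theory of area minimizing currents, where a multiple valued graph has to be transferred to the normal bundle of the center manifold (cf.~\cite{Alm,DS4}). The basic result is the theorem of De Lellis and Spadaro \cite[Theorem 5.1]{DS2}. It concerns a map $f:B_r\to\cA_Q(\R^n)$ and the graph $\cM$ of a $C^3$ function $\ph:B_s\to\R^n$, with $s<r<1$ and
\[
\|\ph\|_{C^2}+\Lip(f)\le c_0,\qquad \|\ph\|_{C^0}+\|f\|_{C^0}\le c_0r .
\]
It produces a $Q$-valued normal field $N$ on $\cM$ which parametrizes the graph of $f$, with bounds on its Lipschitz constant, its size and its average. The small number $c_0$ and the constants in the Lipschitz and average bounds are not explicit and depend on $Q,m,n$ and $r/s$. The comparison between the sizes of $N$ and $f-\ph$ loses a factor $2\sqrt Q$.

The obstacle to the classical argument is branching. The sheets cannot be labelled globally, and two points of the graph need not satisfy any Lipschitz inequality. We overcome it with Theorem~\ref{t:matching}. If the sheets of $f$ have slope at most $L$, every surface $\{x=\psi(y)\}$ with $L\,\Lip(\psi)<1$ meets the graph in exactly $Q$ points. Moreover, the points $(x_i,y_i)$ and $(x_i',y_i')$ cut out by two such surfaces can be numbered so that
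\[
|y_i-y_i'|\le L\,|x_i-x_i'|\qquad\text{for every } i .
\]
Thus the two-point arguments of the single-valued case carry over with no loss.

Our main result, Theorem~\ref{t:main}, is obtained in this way. It replaces the smallness of the slopes with the condition $\alpha+\theta<\frac\pi2$, allows any bounded curvature, and gives explicit constants. For instance, if $\cM$ has curvature at most $\kappa$ and the values of $N$ have length at most $h$, then the sheets of $N$ have slope at most
\[
\sqrt{\kappa^2h^2+(1+\kappa h)^2\tan^2(\alpha+\theta)} .
\]
Section~\ref{s:sharp} shows that the range, the constants and the regularity of $\cM$ cannot be improved, for any $Q,m,n$. In particular, a factor $\sqrt Q$ is unavoidable in the Lipschitz bound for Almgren's metric, however small the angle $\theta>0$. A second result, Theorem~\ref{t:relative}, involves only the slope of $f-\ph$ and the curvature, so that $f$ and $\ph$ may be arbitrarily steep.

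Let us describe the relation with earlier work. The proof in \cite{DS2} uses slicing and the theory of Ambrosio and Kirchheim \cite{AK}. Stuvard \cite{Stu}, developing ideas of Allard, gave an elementary proof under smallness assumptions of the same kind. The theorem is extended to special $Q$-valued maps in \cite[Theorem 15.1]{DHMS}, by reduction to \cite{DS2}. From \cite{DS2} we borrow the rule which determines the values of $N$ (Lemma 5.4 there), the separate treatment of the tangential and normal increments of $N$, and the formula for the boundary of a push-forward. The fixed point count of Section~\ref{s:contractions} is a degree argument in the tradition of the fixed point theory for symmetric products (cf.~\cite{Max,Jer}), and we include a direct proof. The matching principle of Section~\ref{s:matching} is, as far as we know, new. It combines Hall's marriage theorem \cite{Hall} with Kirszbraun's theorem \cite{Kir}; the latter is used much as in Minty's work on monotone operators \cite{Min}.

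\section{$Q$-valued contractions}\label{s:contractions}

We follow the notation of \cite{DS1,DS2}, and refer to the published numbering of \cite{DS2}. For $S=\sum_i\a{S_i}$ and $T=\sum_i\a{T_i}$ in $\cA_Q(\R^n)$ we use both Almgren's distance and the bottleneck distance:
\[
\cG(S,T)=\min_\sigma\Big(\sum_i|S_i-T_{\sigma(i)}|^2\Big)^{1/2},\qquad
\cG_\infty(S,T)=\min_\sigma\max_i|S_i-T_{\sigma(i)}| ,
\]
where $\sigma$ runs over the permutations. The corresponding Lipschitz constants are $\Lip$ and $\Lip_\infty$, and the distances of $T$ from $Q\a0$ are $|T|$ and $|T|_\infty$. Since
\[
\Lip_\infty(f)\le\Lip(f)\le\sqrt Q\,\Lip_\infty(f),
\]
a bound on $\Lip_\infty(f)$ is the weaker hypothesis. We set $\etaa\circ f=\frac1Q\sum_if_i$ and $f\ominus\ph=\sum_i\a{f_i-\ph}$. The multiplicity of $y$ in $f(x)$ is denoted by $\Theta_f(x,y)$; it is zero outside the graph $\gr(f)$. The symbol $\|\cdot\|$ stands for the operator norm, which is also the norm used for $\Lip(D\ph)$.

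We need two facts about a Lipschitz $Q$-valued map $F$ on an oriented Lipschitz submanifold $\Sigma$.
\begin{itemize}
\item[(P1)] $\Sigma$ has a countable measurable partition on each piece of which $F=\sum_j\a{F^j}$ with $F^j$ Lipschitz. The current $\bT_F$ is the sum of the push-forwards of the pieces through the $F^j$, and it is independent of these choices \cite[Lemma 1.1, Proposition 1.4 and Lemma 1.7]{DS2}.
\item[(P2)] If $\Sigma$ is compact with Lipschitz boundary, then $\partial\bT_F=\bT_{F|_{\partial\Sigma}}$ \cite[Theorem 2.1]{DS2}.
\end{itemize}
The graph current $\bG_f$ is $\bT_F$ for $F(x)=\sum_i\a{(x,f_i(x))}$. It is carried by $\gr(f)$, has multiplicity $\Theta_f$ and is oriented by the projection onto $\R^m$.

\begin{theorem}[Fixed points of contractions]\label{t:fixed}
If $u:\R^m\to\cA_Q(\R^m)$ and $k:=\Lip_\infty(u)<1$, then $\sum_{x\in\R^m}\Theta_u(x,x)=Q$.
\end{theorem}

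We first record how a map splits near a point of its graph.

\begin{lemma}[Splitting]\label{l:split}
Let $f$ be defined near $x_0$, with $\Lip_\infty(f)\le L$ and $q:=\Theta_f(x_0,y_0)\geq1$. There is $\delta>0$ such that, for all small $r$, we have $f=f'+f''$ on $\bar B_r(x_0)$, where $f'(x_0)=q\a{y_0}$, $\Lip_\infty(f')\le L$, and the values of $f''$ (if any) lie outside $B_{3\delta}(y_0)$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the other points of $f(x_0)$ lie outside $B_{4\delta}(y_0)$, and let $Lr<\delta$. For $x\in\bar B_r(x_0)$, exactly $q$ values of $f(x)$ lie in $B_\delta(y_0)$ and the others lie outside $B_{3\delta}(y_0)$. This defines $f'$ and $f''$. An optimal pairing between the values of $f$ at two points of $\bar B_r(x_0)$ moves each value by less than $2\delta$, so it preserves the two groups.
\end{proof}

In particular each selection $f^j$ as in (P1) satisfies $|f^j(x)-f^j(x_0)|\le L|x-x_0|$ when $x$ is close to $x_0$ and in the same piece. Hence
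\begin{equation}\label{e:slope}
\|Df^j\|\le\Lip_\infty(f)\qquad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
\emph{Step 1. A degree formula.} Let $B=\bar B_r(x_0)$ and let $w:B\to\cA_q(\R^m)$ satisfy $\Lip_\infty(w)<1$. Suppose that, for some $\gamma\in\,]0,r]$, all the values of $w$ on $\partial B$ are at distance at most $r-\gamma$ from $x_0$. We claim that
\begin{equation}\label{e:degree}
\sum_{x\in B}\Theta_w(x,x-v)=q\qquad\text{for a.e. }v\in B_\gamma(0).
\end{equation}
We may assume $x_0=0$. The map $H(t,x)=\sum_i\a{x-t\,w_i(x)}$ is Lipschitz on $[0,1]\times B$, and $\bT_H=0$ because it is an $(m+1)$-dimensional current in $\R^m$. On $[0,1]\times\partial B$ the values of $H$ avoid $B_\gamma(0)$. By (P2), the currents $\bT_{H(1,\cdot)}$ and $\bT_{H(0,\cdot)}=q\a B$ therefore agree in $B_\gamma(0)$. By \eqref{e:slope} we have $\det(I-Dw^j)>0$ a.e. The area formula then shows that the multiplicity of $\bT_{H(1,\cdot)}$ at a.e.\ $v$ is the left hand side of \eqref{e:degree}, and the claim follows.

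\smallskip
\emph{Step 2. Localization.} The set $Z=\{x:x\in\spt\,u(x)\}$ is closed. It is bounded, since $|x|\le|u(0)|_\infty+k|x|$ on $Z$. Given $a\in Z$, apply Lemma~\ref{l:split} at $(a,a)$ with a radius $r\le\delta$, and write $u=u_a'+u_a''$ on $B^a:=\bar B_r(a)$. For $x\in B^a$, the values of $u_a'(x)$ are within $k|x-a|$ of $a$, and those of $u_a''(x)$ are at distance at least $2\delta$ from $x$. Hence $Z\cap B^a=\{a\}$. So $Z$ is finite, and we can take the balls $B^a$ disjoint.

Choose a closed ball $B=\bar B_R(0)$ containing them, with $|u(0)|_\infty+kR\le R-1$. The function $\mathrm{dist}(x,\spt\,u(x))$ has a positive minimum on the part of $B$ outside the interiors of the $B^a$. Thus, for all small $v$,
\[
\sum_{x\in B}\Theta_u(x,x-v)=\sum_{a\in Z}\,\sum_{x\in B^a}\Theta_{u_a'}(x,x-v).
\]
Step 1 applies to $u$ on $B$ and to each $u'_a$ on $B^a$. For a.e.\ small $v$ the left hand side is therefore $Q$ and the right hand side is $\sum_{a\in Z}\Theta_u(a,a)$.
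\end{proof}

\section{Intersections with transversals}\label{s:matching}

In this section we show that the Lipschitz continuity of a $Q$-valued map is equivalent to a counting property, and that this property forces the existence of good pairings. Points of $\R^{m+n}$ are written as $z=(x,y)$.

\begin{definition}[Transversals]
Let $L\ge0$. An \emph{$L$-transversal} is a set $V=\{(\psi(y),y):y\in\R^n\}$, where $\psi:\R^n\to\R^m$ is Lipschitz and $L\,\Lip(\psi)<1$. Given a $Q$-valued map $f$, we set $\langle f,V\rangle:=\sum_{z\in V}\Theta_f(z)\a z$.
\end{definition}

\begin{theorem}[Matching principle]\label{t:matching}
For any map $f:\R^m\to\cA_Q(\R^n)$ and any $L\geq 0$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Lip_\infty(f)\le L$;
\item[(b)] $\sum_{z\in V}\Theta_f(z)=Q$ for every $L$-transversal $V$;
\item[(c)] for any two $L$-transversals $V,V'$ we can write $\langle f,V\rangle=\sum_{i=1}^Q\a{(x_i,y_i)}$ and $\langle f,V'\rangle=\sum_{i=1}^Q\a{(x_i',y_i')}$ in such a way that
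\begin{equation}\label{e:matching}
|y_i-y_i'|\le L\,|x_i-x_i'|\qquad\forall\, i\in\{1,\dots,Q\}.
\end{equation}
\end{itemize}
\end{theorem}

Recall that, by Kirszbraun's theorem (\cite{Kir}, \cite[2.10.43]{Fed}), a Lipschitz map from a subset of $\R^n$ to $\R^m$ extends to $\R^n$ with the same constant. By Hall's theorem \cite{Hall}, a bipartite graph with $Q$ vertices on each side has a perfect matching if every set $I$ of vertices on the first side has at least $\#I$ neighbors.

\begin{proof}
(a)$\Rightarrow$(b). The map $u(x)=\sum_i\a{\psi(f_i(x))}$ has $\Lip_\infty(u)\le L\,\Lip(\psi)<1$, and
\[
\Theta_u(x,x)=\sum_{y:\,\psi(y)=x}\Theta_f(x,y).
\]
We sum over $x$ and apply Theorem~\ref{t:fixed}.

(b)$\Rightarrow$(c). Let $V,V'$ be the graphs of $\psi,\psi'$. List the points of the two intersections with multiplicity, as $z_i=(x_i,y_i)$ and $z_j'=(x_j',y_j')$. Fix $b>\max\{\Lip(\psi),\Lip(\psi')\}$ with $Lb<1$, and call $i$ and $j$ neighbors if
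\[
|x_i-x_j'|\ge b\,|y_i-y_j'| .
\]
Given $I\subset\{1,\dots,Q\}$, let $J$ be the set of the $j$'s which have no neighbor in $I$. Any two points $(x,y)$ and $(\bar x,\bar y)$ of the set
\[
Z=\{z_i:i\in I\}\cup\{z_j':j\in J\}
\]
satisfy $|x-\bar x|\le b|y-\bar y|$. Indeed, either they both lie on $V$, or they both lie on $V'$, or they correspond to indices which are not neighbors. By Kirszbraun's theorem $Z$ is contained in the graph $V''$ of a $b$-Lipschitz map $\R^n\to\R^m$, which is an $L$-transversal.

Now $z_i\ne z_j'$ for $i\in I$ and $j\in J$, since otherwise $i$ and $j$ would be neighbors. Moreover, a point $z$ appears at most $\Theta_f(z)$ times in each of the two lists. Applying (b) to $V''$ we find
\[
\#I+\#J\le\sum_{z\in Z}\Theta_f(z)\le Q .
\]
So $I$ has $Q-\#J\ge\#I$ neighbors, and Hall's theorem gives a permutation $\sigma$ with $|y_i-y_{\sigma(i)}'|\le b^{-1}|x_i-x'_{\sigma(i)}|$ for every $i$. Let $b^{-1}\downarrow L$ along a sequence. Some permutation occurs infinitely often, and it yields \eqref{e:matching}.

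(c)$\Rightarrow$(a). Take $V=\{x\}\times\R^n$ and $V'=\{x'\}\times\R^n$.
\end{proof}

\section{Reparametrization on the normal bundle}\label{s:reparam}

Throughout this section $\cM$ is the graph of a $C^1$ map $\ph$ over a connected open set $\Omega'\subset\R^m$, with its natural orientation $\vec\cM$, and $\Phi(p)=(p,\ph(p))$. We denote by $\varkappa_\xi$ the normal space at $\xi\in\cM$, and by $\p_\xi$ and $\p_\xi^\perp$ the orthogonal projections onto $T_\xi\cM$ and $\varkappa_\xi$. As in \cite{DS2}, Lipschitz constants on $\cM$ refer to the geodesic distance $d$.

We say that $\cM$ has \emph{curvature at most $\kappa$} if $\|\p_\xi-\p_{\xi'}\|\le\kappa\,d(\xi,\xi')$ for all $\xi,\xi'$. When $\ph\in C^2$, this means that the second fundamental form is bounded by $\kappa$ on pairs of unit vectors. It always holds with $\kappa=\Lip(D\ph)$, because the projections onto the graphs of two matrices $A,B$ differ by at most $\|A-B\|$. A \emph{regular tubular neighborhood of thickness $\rho\in\,]0,\infty]$} is the union $\bU$ of the disks
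\[
D_\rho(\xi)=\{\xi+v:v\in\varkappa_\xi,\ |v|<\rho\},\qquad\xi\in\cM,
\]
provided that these are pairwise disjoint and $\kappa\rho\le1$ (with $0\cdot\infty=0$). This includes the tubular neighborhoods of \cite{DS2}.

\begin{assumption}\label{a:main}
The angles $\alpha,\theta\ge0$ satisfy $\alpha+\theta<\frac\pi2$, and:
\begin{itemize}
\item[(F)] $\Omega\supset\Omega'$ is open and convex, and $f:\Omega\to\cA_Q(\R^n)$ has $\Lip_\infty(f)\le L:=\tan\alpha$;
\item[(M)] $\|D\ph\|\le\tan\theta$ on $\Omega'$;
\item[(D)] for every $p\in\Omega'$, the set $\Omega$ contains the closed ball with center $p$ and radius
$\frac{\tan\theta}{1-L\tan\theta}\,\cG_\infty(f(p),Q\a{\ph(p)})$.
\end{itemize}
\end{assumption}

Condition (D) serves only to keep the construction inside the domain of $f$, and is void if $\Omega=\R^m$.

\begin{theorem}[Sharp $Q$-valued parametrizations]\label{t:main}
Under Assumption~\ref{a:main} the following holds.
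\begin{itemize}
\item[(i)] The formula $F(\xi):=\sum_{z\in\xi+\varkappa_\xi}\Theta_f(z)\a z$ defines a continuous $Q$-valued map on $\cM$. We set $N(\xi):=\sum_i\a{F_i(\xi)-\xi}$.
\item[(ii)] Let $\xi\in\cM$ and $q\in\varkappa_\xi$ be such that $\xi+q=(p,b)$ with $p\in\Omega$. The values of $N(\xi)$ and $f(p)$ can be numbered so that, for every $i$,
\begin{equation}\label{e:height}
\frac{\cos(\alpha+\theta)}{\cos\alpha}\,|N_i(\xi)-q|\le|f_i(p)-b|\le\frac{\cos(\alpha-\min\{\alpha,\theta\})}{\cos\alpha}\,|N_i(\xi)-q| .
\end{equation}
Moreover,
\begin{equation}\label{e:mean}
|\etaa\circ N(\xi)-q|\le\frac{|\etaa\circ f(p)-b|}{\cos\theta}+\frac{L\tan\theta}{Q}\sum_i|N_i(\xi)-q| .
\end{equation}
In both estimates $\theta$ may be replaced by $\arctan\|D\ph(\Phi^{-1}(\xi))\|$.
\item[(iii)] If $\cM$ has curvature at most $\kappa$, then $N$ is locally Lipschitz. If also $h:=\sup|N|_\infty$ and $H:=\sup|N|$ are finite, then, with $\tau=\tan(\alpha+\theta)$,
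\begin{equation}\label{e:lip}
\begin{split}
\Lip_\infty(N)^2&\le\kappa^2h^2+\tau^2(1+\kappa h)^2,\\
\Lip(N)^2&\le\kappa^2H^2+\tau^2(\sqrt Q+\kappa H)^2 .
\end{split}
\end{equation}
\item[(iv)] If in addition $\bU$ is a regular tubular neighborhood of thickness $\rho$, and $|N(\xi)|_\infty<\rho$ for every $\xi$, then $\bT_F=\bG_f\res\bU$.
\end{itemize}
\end{theorem}

Note that $N$ exists, and satisfies (ii) and (iii), even beyond the focal distance of $\cM$. When $\Omega=\R^m$ and $\cM$ is a plane $\pi$, we can take $\kappa=0$ and $\rho=\infty$. Thus $\bG_f=\bG_g$ for a map $g:\pi\to\cA_Q(\pi^\perp)$ with
\[
\Lip_\infty(g)\le\tan(\alpha+\theta),\qquad\Lip(g)\le\sqrt Q\,\tan(\alpha+\theta).
\]
This is the sharp form of \cite[Proposition 5.2]{DS2}. For comparison, we state what Theorem~\ref{t:main} gives in the setting of \cite[Theorem 5.1]{DS2}.

\begin{corollary}[Universal constants]\label{c:small}
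Let $0<s<r$ and $c_0=\frac12\sqrt{1-s/r}$. Suppose that $f:B_r\to\cA_Q(\R^n)$ and $\ph\in C^{1,1}(B_s,\R^n)$ satisfy
\[
\Lip(f)\le c_0,\qquad\sup\|D\ph\|\le c_0,\qquad\sup|f|+\sup|\ph|\le c_0r .
\]
Then $\bT_F=\bG_f\res\bU$ for every regular tubular neighborhood of thickness at least $\frac32c_0r$ and, for all $p\in B_s$,
\begin{gather*}
\Lip(N)\le\tfrac53\,\Lip(D\ph)\sup|N|+\tfrac43\sqrt Q\,\big(\sup\|D\ph\|+\Lip(f)\big),\\
\tfrac23\,|N(\Phi(p))|\le\cG(f(p),Q\a{\ph(p)})\le\tfrac98\,|N(\Phi(p))|,\\
|\etaa\circ N(\Phi(p))|\le\tfrac98\,|\etaa\circ f(p)-\ph(p)|+Q^{-1/2}\,\Lip(f)\,\|D\ph(p)\|\,|N(\Phi(p))| .
\end{gather*}
If $(p,\etaa\circ f(p))=\xi+q$ with $\xi\in\cM$ and $q\in\varkappa_\xi$, then
\[
\cG(N(\xi),Q\a q)\le\tfrac32\,\cG(f(p),Q\a{\etaa\circ f(p)}).
\]
\end{corollary}

\begin{proof}
Take $L=\Lip(f)$ and $\tan\theta=\sup\|D\ph\|$, both at most $\frac12$. The radius in (D) is at most $\frac43c_0^2r<r-s$, so Assumption~\ref{a:main} holds. We have
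\[
\frac{\cos(\alpha+\theta)}{\cos\alpha}=\cos\theta\,(1-L\tan\theta)>\tfrac23,\qquad
\frac1{\cos\alpha},\ \frac1{\cos\theta}<\tfrac98,\qquad
\tau\le\tfrac43(L+\tan\theta)\le\tfrac43 .
\]
By \eqref{e:lip}, $\Lip(N)\le\kappa H\sqrt{1+\tau^2}+\tau\sqrt Q$, which gives the first estimate. The next two follow from (ii) with $q=0$ and the Cauchy--Schwarz inequality, and the last from (ii) with $b=\etaa\circ f(p)$. Finally $|N|_\infty<\frac32c_0r$, so (iv) applies.
\end{proof}

The bounds above do not detect that $N=0$ when $f=Q\a\ph$. The next theorem does, and it puts no restriction on the slopes of $f$ and $\ph$.

\begin{theorem}[Relative version]\label{t:relative}
Let $\Omega\subset\R^m$ be open, and let $\ph\in C^1(\Omega,\R^n)$ and $f:\Omega\to\cA_Q(\R^n)$ satisfy $\Lip(D\ph)\le K$ and $\Lip_\infty(f\ominus\ph)\le\lambda$. Let $\rho>0$ be such that $\mu:=\lambda+K\rho<2$. Assume that, for every $p\in\Omega'$,
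\[
\bar B_\rho(p)\subset\Omega\qquad\text{and}\qquad\cG_\infty(f(p),Q\a{\ph(p)})<\big(1-\tfrac\mu2\big)\rho .
\]
Then $F(\xi):=\sum_{z\in D_\rho(\xi)}\Theta_f(z)\a z$ is a $Q$-valued map on $\cM=\Phi(\Omega')$. The field $N(\xi)=\sum_i\a{F_i(\xi)-\xi}$ satisfies
\[
\big(1-\tfrac\mu2\big)\,|N(\Phi(p))|_\infty\le\cG_\infty(f(p),Q\a{\ph(p)}),
\]
and \eqref{e:lip} holds with $\kappa=K$ and $\tau=\frac{4\mu}{4-\mu^2}$. If the disks $D_\rho(\xi)$ form a regular tubular neighborhood $\bU$, then $\bT_F=\bG_f\res\bU$.
\end{theorem}

\subsection{Two lemmas on normal maps}
The first lemma converts a pairing into a Lipschitz estimate.

\begin{lemma}\label{l:lip}
Let $\xi\in\cM$, and let $F$ be a $Q$-valued map defined near $\xi$, such that the values of $N(\xi')=\sum_i\a{F_i(\xi')-\xi'}$ lie in $\varkappa_{\xi'}$. Suppose that, for each $\xi'$ near $\xi$, we can write $F(\xi)=\sum_i\a{z_i}$ and $F(\xi')=\sum_i\a{z_i'}$ with
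\begin{equation}\label{e:cone}
|\p_\xi^\perp(z_i'-z_i)|\le\tau\,|\p_\xi(z_i'-z_i)|\qquad\forall\,i .
\end{equation}
Then $F$ is continuous at $\xi$. If the hypothesis holds at every $\xi\in\cM$ and $\cM$ has curvature at most $\kappa$, then $N$ is locally Lipschitz, and it satisfies \eqref{e:lip} when it is bounded.
\end{lemma}

\begin{proof}
Set $N_i=z_i-\xi$, $N_i'=z_i'-\xi'$ and $e=\|\p_\xi-\p_{\xi'}\|$. Since $\p_\xi N_i=\p_{\xi'}N_i'=0$,
\begin{equation}\label{e:tangential}
|\p_\xi(N_i'-N_i)|\le e|N_i'|,\qquad|\p_\xi(z_i'-z_i)|\le|\xi'-\xi|+e|N_i'| .
\end{equation}
By \eqref{e:cone} it follows that
\[
|z_i'-z_i|\le\sqrt{1+\tau^2}\,\Big(|\xi'-\xi|+e\big(|N_i|+|z_i'-z_i|+|\xi'-\xi|\big)\Big).
\]
As $\xi'\to\xi$ we have $e\to0$, and so $\max_i|z_i'-z_i|\to0$.

Assume now the curvature bound and write $d=d(\xi,\xi')$. Then $e\le\kappa d$, $|\xi'-\xi|\le d$ and $|\p_\xi^\perp(\xi'-\xi)|=o(d)$. From \eqref{e:cone} and \eqref{e:tangential} we get
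\[
|\p_\xi(N_i'-N_i)|\le\kappa|N_i|\,d+o(d),\qquad
|\p_\xi^\perp(N_i'-N_i)|\le\tau(1+\kappa|N_i|)\,d+o(d).
\]
Hence
\[
d^{-2}\,|N_i'-N_i|^2\le\kappa^2|N_i|^2+\tau^2(1+\kappa|N_i|)^2+o(1).
\]
We take the maximum, respectively the sum, over $i$, and use $\sum_i(1+\kappa|N_i|)^2\le(\sqrt Q+\kappa|N(\xi)|)^2$. This bounds the upper pointwise Lipschitz constants of $N$ at $\xi$ as in \eqref{e:lip}, with $|N(\xi)|_\infty$ and $|N(\xi)|$ in place of $h$ and $H$. A bound on the pointwise Lipschitz constant at every point of a curve parametrized by arc length is a Lipschitz bound along that curve. The lemma follows.
\end{proof}

The second lemma identifies the currents.

\begin{lemma}\label{l:currents}
Let $\cM$ have curvature at most $\kappa$, and let $\bU$ be a regular tubular neighborhood of thickness $\rho$. Let $f$ be locally Lipschitz, and suppose that $F(\xi)=\sum_{z\in D_\rho(\xi)}\Theta_f(z)\a z$ is $Q$-valued and locally Lipschitz. If $\langle\vec\bG_f(z),\vec\cM(\xi)\rangle>0$ for $\cH^m$-a.e.\ $z\in\gr(f)\cap\bU$, where $\xi$ is determined by $z\in D_\rho(\xi)$, then $\bT_F=\bG_f\res\bU$.
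\end{lemma}

\begin{proof}
Decompose $F$ as in (P1), with $F^j(\xi)=\xi+N^j(\xi)$. The images of the $F^j$ lie in $\gr(f)\cap\bU$. Each $z$ in this set belongs to exactly one disk $D_\rho(\xi)$, and equals $F^j(\xi)$ for exactly $\Theta_f(z)$ indices $j$. By the area formula it suffices to show that, for a.e.\ $z$, all the corresponding $m$-vectors $DF^j(\xi)_\sharp\vec\cM(\xi)$ are positive multiples of $\vec\bG_f(z)$. (This also shows that the sum defining $\bT_F$ converges locally in mass.)

After discarding an $\cH^m$-null set of points $z$, we may assume that $\xi\mapsto\p_\xi$ is differentiable at $\xi$, and that each of these $F^j$ has an approximate differential at $\xi$ mapping $T_\xi\cM$ onto the approximate tangent plane of $\gr(f)$ at $z$. Differentiating $\p_\xi N^j(\xi)=0$ along $v\in T_\xi\cM$ gives
\[
\p_\xi\,DF^j\cdot v=v-S v,\qquad\text{where } Sv:=(D_v\p)\,N^j .
\]
Since $\|S\|\le\kappa|N^j|<1$, we have $\langle DF^j_\sharp\vec\cM,\vec\cM\rangle=\det(I-S)>0$. Together with the hypothesis on $\vec\bG_f$, this determines the sign.
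\end{proof}

We will check the last hypothesis of Lemma~\ref{l:currents} with the following observation. If $T_\xi\cM$ and the tangent plane of $\gr(f)$ at $z$ are the graphs of the matrices $A$ and $B$, then
\begin{equation}\label{e:det}
\langle\vec\bG_f(z),\vec\cM(\xi)\rangle\ \text{ is a positive multiple of }\ \det(I+A^TB).
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}
We extend $f$ to $\bar\Omega$ by continuity, and then to $\R^m$ by composing with the nearest point projection onto $\bar\Omega$. This preserves the bound $\Lip_\infty(f)\le L$. We work with the extension, and check in Step 1 that it does not affect $F$.

\smallskip
\emph{Step 1. Existence, height and average.} Let $\xi\in\cM$ and $A=D\ph(\Phi^{-1}(\xi))$. Then $\varkappa_\xi=\{(-A^Ty,y):y\in\R^n\}$. As $L\|A\|\le\tan\alpha\tan\theta<1$, the plane $\xi+\varkappa_\xi$ is an $L$-transversal. By Theorem~\ref{t:matching}, $F(\xi)$ consists of exactly $Q$ points.

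Let $\xi+q=(p,b)$ as in (ii), and write $N_i(\xi)-q=F_i(\xi)-(p,b)=(x_i,y_i)\in\varkappa_\xi$. Apply Theorem~\ref{t:matching}(c) to $\xi+\varkappa_\xi$ and $\{p\}\times\R^n$. We obtain a numbering for which
\begin{equation}\label{e:key}
|y_i-(f_i(p)-b)|\le L|x_i|\qquad\forall\,i .
\end{equation}
Since $|x_i|\le\tan\theta\,|y_i|$, we have $|x_i|\le\frac{\tan\theta}{1-L\tan\theta}|f_i(p)-b|$. For $q=0$, this and (D) show that the points of $F(\xi)$ lie above $\Omega$. So $F$ is indeed determined by the original map.

Next, there are angles $\omega_i\in[0,\theta]$ with $|x_i|=|N_i-q|\sin\omega_i$ and $|y_i|=|N_i-q|\cos\omega_i$. By \eqref{e:key}, the number $|f_i(p)-b|$ lies between the two values
\[
|y_i|\mp L|x_i|=\frac{\cos(\alpha\pm\omega_i)}{\cos\alpha}\,|N_i-q| ,
\]
which proves \eqref{e:height}. The vector $\etaa\circ N(\xi)-q$ belongs to $\varkappa_\xi$ as well, and therefore
\[
\cos\theta\,|\etaa\circ N(\xi)-q|\le\Big|\frac1Q\sum_iy_i\Big|\le|\etaa\circ f(p)-b|+\frac LQ\sum_i|x_i| .
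\]
With $|x_i|\le\sin\theta\,|N_i-q|$, this is \eqref{e:mean}. In these two estimates the only property of $\theta$ we have used is $\|A\|\le\tan\theta$, so (ii) is proved.

\smallskip
\emph{Step 2. Continuity and Lipschitz bounds.} Apply Theorem~\ref{t:matching}(c) to $\xi+\varkappa_\xi$ and $\xi'+\varkappa_{\xi'}$. Each difference $z_i'-z_i=(x,y)$ then satisfies $|y|\le L|x|$. If it is nonzero, it makes an angle at most $\alpha$ with $(x,0)$, which in turn makes an angle at most $\theta$ with $(x,Ax)\in T_\xi\cM$. Hence \eqref{e:cone} holds with $\tau=\tan(\alpha+\theta)$. Lemma~\ref{l:lip} completes the proof of (i) and gives (iii).

\smallskip
\emph{Step 3. The currents.} By \eqref{e:slope}, at a.e.\ point the tangent plane of $\gr(f)$ is the graph of a matrix $B$ with $\|B\|\le L$. Thus $\|A^TB\|<1$ and $\det(I+A^TB)>0$. Statement (iv) follows from \eqref{e:det} and Lemma~\ref{l:currents}.\qed

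\subsection{Proof of Theorem~\ref{t:relative}}
Fix $\xi=\Phi(p)\in\cM$. After a translation $\xi=0$. Set $A=D\ph(0)$ and $h_0=|f(0)|_\infty$. On $\bar B_\rho$ the map $\ph-A$ is $K\rho$-Lipschitz, so $g:=f\ominus A$ has $\Lip_\infty(g)\le\mu$ there. Extend $g$ from $\bar B_\rho$ to $\R^m$ with the same constant, by composing with the nearest point projection. Let $\tilde f:=\sum_i\a{g_i+A}$, which agrees with $f$ on $\bar B_\rho$.

The shear $(x,y)\mapsto(x,y-Ax)$ maps $\gr(\tilde f)$ to $\gr(g)$, preserving multiplicities. It maps $(-A^Tw,w)\in\varkappa_0$ to $(-A^Tw,\tilde w)$, where $\tilde w=(I+AA^T)w$. Since $t/(1+t^2)\le\frac12$ for every singular value $t$ of $A$, we have
\[
|A^Tw|\le\tfrac12|\tilde w|,\qquad|(-A^Tw,w)|\le|\tilde w| .
\]
The image of $\varkappa_0$ is therefore a $\mu$-transversal, and $\varkappa_0$ meets $\gr(\tilde f)$ in exactly $Q$ points, counted with multiplicity. Pairing their images with $g(0)$, we find $|\tilde w|\le h_0+\frac\mu2|\tilde w|$ for each of them. So these points have norm at most $h_0/(1-\frac\mu2)<\rho$. They lie in $D_\rho(0)$, and this disk lies above $B_\rho$, where $\tilde f=f$. This proves that $F$ is $Q$-valued, together with the bound on $|N|_\infty$.

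For $\xi'$ close to $0$, the shear of $\xi'+\varkappa_{\xi'}$ is still a $\mu$-transversal. Let $\tilde F(\xi')$ be the intersection of $\xi'+\varkappa_{\xi'}$ with $\gr(\tilde f)$. By Theorem~\ref{t:matching} it can be paired with $F(0)$ so that each difference $(x,y)$ satisfies $|y-Ax|\le\mu|x|$. If $x\neq0$, the segment from $(x,Ax)$ to $(x,y)$ has length at most $\mu|x|$ and lies on a line at distance at least $|x|$ from the origin. Hence it subtends an angle at most $2\arctan\frac\mu2$, whose tangent is $\tau=\frac{4\mu}{4-\mu^2}$. Thus $\tilde F$ satisfies \eqref{e:cone} at $0$, and by Lemma~\ref{l:lip} it is continuous there.

For $\xi'$ close enough to $0$, the $Q$ points of $\tilde F(\xi')$ consequently lie in $D_\rho(\xi')$ and above $B_\rho$. Since $F(\xi')$ has exactly $Q$ points, $\tilde F(\xi')=F(\xi')$. So $F$ satisfies \eqref{e:cone} at the arbitrary point $\xi$, and Lemma~\ref{l:lip} gives \eqref{e:lip}.

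Finally, by \eqref{e:slope} applied to $f\ominus\ph$, the tangent plane of $\gr(f)$ at a.e.\ point $(x,y)$ is the graph of a matrix $B$ with $\|B-D\ph(x)\|\le\lambda$. If $(x,y)\in D_\rho(\Phi(p))$ and $A=D\ph(p)$, then $\|B-A\|\le\mu$, and
\[
I+A^TB=(I+A^TA)\big(I+(I+A^TA)^{-1}A^T(B-A)\big).
\]
This matrix has positive determinant, because $\|(I+A^TA)^{-1}A^T(B-A)\|\le\frac\mu2<1$. We conclude with \eqref{e:det} and Lemma~\ref{l:currents}.\qed

\section{Optimality}\label{s:sharp}

We now show that Theorem~\ref{t:main} cannot be improved, even if the hypothesis on $f$ is strengthened to a bound in Almgren's metric.

\begin{proposition}[Sharpness]\label{p:sharp}
Let $Q,m,n\ge1$, $\alpha,\theta\in\,]0,\frac\pi2[$ and $L=\tan\alpha$. Consider maps $f$ on $\R^m$ with $\Lip(f)\le L$, and manifolds $\cM$ satisfying {\rm(M)}.
\begin{itemize}
\item[(a)] If $\alpha+\theta\ge\frac\pi2$, there are $f$ and a plane $\cM$ such that $\gr(f)$ is not a $Q$-valued graph over $\cM$.
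\item[(b)] If $\alpha+\theta<\frac\pi2$, each of the inequalities in \eqref{e:height} and \eqref{e:mean} is attained with nonzero terms. For $Q\ge2$, equality can hold in \eqref{e:mean} with $\etaa\circ f(p)=b$ and a nonzero left hand side.
\item[(c)] If $\alpha+\theta<\frac\pi2$, neither bound in \eqref{e:lip} can be lowered, for any $\kappa\ge0$ and any $h>0$, respectively $H>0$.
\item[(d)] If $\ph$ is $C^1$ but not locally $C^{1,1}$, then $N$ need not be locally Lipschitz.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat $m=n=1$: in general we let $f$ and $\ph$ depend only on $x_1$ and take values in the first coordinate axis of $\R^n$. In (a) and (b) we take $\ph(x)=-x\tan\theta$, unless otherwise stated. The normal line at the origin is then $\{t(\sin\theta,\cos\theta):t\in\R\}$, and we use the estimates at $\xi=q=0$.

(a) Here $\cot\theta\le L$, and the graph of $f(x)=(Q-1)\a0+\a{x\cot\theta}$ contains the whole normal line.

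(b) Let $f(x)=(Q-1)\a0+\a{1+Lx}$. The last sheet meets the normal line at
\[
t_1=\frac1{\cos\theta-L\sin\theta}=\frac{\cos\alpha}{\cos(\alpha+\theta)} .
\]
This gives equality in \eqref{e:mean} and on the left of \eqref{e:height}. (It also shows that the radius in (D) is reached.) For the right of \eqref{e:height}, use the sheet $1-Lx$ and $\ph(x)=-x\tan(\min\{\alpha,\theta\})$. For $Q\ge2$ let
\[
f(x)=(Q-2)\a0+\a{1+L\max\{x,0\}}+\a{-1+L\max\{-x,0\}} .
\]
Then $\Lip(f)=L$ and $\etaa\circ f(0)=0$. The last two sheets meet the normal line at $t_1$ and at $t_2=-(\cos\theta+L\sin\theta)^{-1}$. We have $t_1+t_2=L\tan\theta\,(|t_1|+|t_2|)$, which is equality in \eqref{e:mean}.

(c) Fix $\theta'\in\,]0,\theta[$ and $0<h_1<\dots<h_Q<h$. Let $\xi(s)$ parametrize by arc length a concave arc of constant curvature $\kappa$, with $\xi(0)=0$ and $\xi'(0)=(\cos\theta',-\sin\theta')$. Its upward unit normal $\nu$ satisfies $\nu'=\kappa\xi'$. The points $(x_i,y_i):=h_i\nu(0)$ have distinct abscissae. Define
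\[
f_i(x)=y_i+L\max\{-\delta,\min\{x-x_i,\delta\}\},\qquad f=\sum_i\a{f_i}.
\]
For small $\delta$ the derivatives $f_i'$ have disjoint supports, so $\Lip(f)\le L$.

Let $\cM$ be a piece of the arc around $0$, so short that (M) holds, $|N|_\infty\le h$, and $N=\sum_i\a{n_i\nu}$ with smooth distinct functions $n_i$ satisfying $n_i(0)=h_i$. The velocity $(1+\kappa n_i)\xi'+n_i'\nu$ of the curve $\xi+n_i\nu$ has slope $L$. Therefore $n_i'(0)=(1+\kappa h_i)\tan(\alpha+\theta')$ and
\[
|(n_i\nu)'(0)|^2=\kappa^2h_i^2+(1+\kappa h_i)^2\tan^2(\alpha+\theta') .
\]
The maximum over $i$ of these numbers is a lower bound for $\Lip_\infty(N)^2$, and their sum is a lower bound for $\Lip(N)^2$. As $\theta'\to\theta$ and $h_i\to h$, they converge to the two right hand sides of \eqref{e:lip}, with $H=\sqrt Q\,h$.

(d) If $f\equiv Q\a c$ and $c>\sup\ph$, then $N(\Phi(p))=Q\a{(c-\ph(p))(-\ph'(p),1)}$. This is locally Lipschitz only if $\ph'$ is.
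\end{proof}

The threshold $2$ in Theorem~\ref{t:relative} is optimal as well. For $\ph(x)=x$ and $f(x)=(Q-1)\a x+\a{-x}$ we have $K=0$ and $\lambda=2$, and $\gr(f)$ contains a normal line. For $K=0$ and $\lambda<2$, the value $\tau=\frac{4\lambda}{4-\lambda^2}$ is attained by $\ph(x)=\frac\lambda2x$ and $f(x)=Q\a{-\frac\lambda2x}$.

\end{document}
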